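# Crossover of the spectral dimension in long-range random rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral dimension governs diffusion and soft modes on inhomogeneous structures. For a ring with random bonds of probability $r^{-1-\sigma}$, simulations indicate that it varies continuously with $\sigma$. However, for the infinite system it has been proved to jump from $2$ to $1$ at $\sigma=1$. Here we resolve this jump. We prove one formula that gives every Laplacian eigenvalue of the ring with $N$ nodes, up to a factor $N^{o(1)}$, uniformly in $\sigma\ge0$. It yields a continuous crossover in the variable $(1-\sigma)\ln N$, through all dimensions between $1$ and $2$. For the infinite system we prove that the resistance to infinity and the conductivity have essential singularities on the two sides of $\sigma=1$, and we identify both constants.

## I. Introduction

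The spectral dimension $d_s$ of a network describes the decay of its low-lying eigenvalues with size, $\omega\sim N^{-2/d_s}$, and of the return probability of a random walk with time, $P_0(t)\sim t^{-d_s/2}$. To test whether it also controls critical behaviour, one needs networks in which it can be adjusted.

Millán, Gori, Battiston, Enss and Defenu [1] proposed the long-range random ring (LRRR) for this purpose. In this network, nodes at distance $r$ are joined with probability $r^{-1-\sigma}$. They concluded from simulations that $d_s$ runs continuously through $[1,\infty)$. Writing $d_s=(2-\eta)/\sigma$, they interpreted $\eta$ as an anomalous dimension caused by disorder.

Rigorous work gives a different picture. Can, Croydon and Kumagai [2], building on Refs. [3,4], proved that the infinite system has $d_s=2/\sigma$ for $\sigma<1$ and $d_s=1$ for $\sigma>1$. The corresponding jump of the mixing time appears in Ref. [5]. At $\sigma=1$, with bond probability asymptotic to $\beta/r^2$, Ding, Fan and Huang [6] showed that resistances grow with an exponent $\delta(\beta)\in(0,1)$. Fan and Huang [7] deduced that $d_s=2/(1+\delta(\beta))$ there. All these theorems fix $\sigma$ before taking the limit. They do not describe a finite ring near the jump, or the way in which one regime turns into the next.

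The aim of this work is to determine the spectrum uniformly in $\sigma$. We prove that near $\sigma=1$ the network behaves at each length $r$ like the marginal model with the running amplitude $\beta r^{1-\sigma}$, and that the contributions of different lengths multiply. The three known values of $d_s$ are limiting cases of the resulting formula.

The model and the results that we import are stated in Sec. II. Section III gives the spectrum and the crossover function. Section IV treats the random walk and the essential singularities. In Sec. V we discuss earlier work and the anomalous dimension, and we conclude in Sec. VI. The longer proofs are in the appendices.

## II. Model

We place $N$ nodes on a ring and join nodes at ring distance $r$ independently with probability

$$
p(r)=\begin{cases}1,& r\le r_0,\\ g(r^{-1-\sigma}),& r>r_0.\end{cases}\tag{1}
$$

Here $\sigma\ge0$, the integer $r_0\ge1$ is fixed, and $g:[0,1]\to[0,1]$ is a fixed non-decreasing function with $g(t)/t\to\beta\in(0,\infty)$ as $t\to0$. The LRRR has $r_0=1$ and $g(t)=t$, so $\beta=1$. Equation (1) also covers the thick-backbone variant of Ref. [1], and its doubled and symmetrized variants, which have $\beta=2$. For $\sigma>0$ the same rule on $\mathbb Z$ defines the infinite chain.

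Every bond has unit conductance. The energy of a function is $\mathcal E(f)=\sum_e(\nabla_ef)^2$, summed over the bonds. We write $R$ for effective resistance, and $R_I$ when only bonds inside the interval $I$ are used. For a random graph $G$ on $\mathbb Z$, set

$$
\Lambda_q(G,L)=\max\Big\{1,\ \max_{x,y\in[0,L)}\big(\mathbb E\,R_{[0,L)}(x,y)^q\big)^{1/q}\Big\},
$$

$$
\mathrm{Cap}_G(L)=\min\{\mathcal E(f): f=1\text{ on }[-L,L),\ f=0\text{ outside }[-3L,3L)\}.
$$

We call $G$ *$(L,\rho,c)$-insulating* if $\mathbb P(\mathrm{Cap}_G(L)\le1/\rho)\ge c$.

The reference model is the marginal chain $H_b$, with $p(r)=1-(1-r^{-2})^b$. The LRRR at $\sigma=1$ has exactly the bond probabilities of $H_1$. For each $b>0$ there is an exponent $\delta(b)\in(0,1)$ with the following properties, where constants may depend on $b$.

**(K1)** For every $q\ge1$, $\ cn^{\delta(b)}\le\Lambda_q(H_b,n)\le C_qn^{\delta(b)}$ ([6]; [7, Sec. 3.1]).

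**(K2)** The variables $n^{-\delta(b)}R(0,[-n,n]^c)$ are tight in $(0,\infty)$. So are $n^{-\delta(b)}R([-n,n],[-2n,2n]^c)$, conditionally on no bond joining these two sets [6, Theorem 1.1].

The conditioning event has probability bounded away from zero. Hence $H_b$ is $(n,cn^{\delta(b)},c)$-insulating for all $n$, with some $c=c(b)>0$. These are the only results on long-range percolation that we assume. We also need the following facts, proved in Appendix C.

**Proposition 1.** *The function $\delta$ is continuous and non-increasing, and $1-b\le\delta(b)\le12/b$.*

In particular, the two constants

$$
A_<=\int_\beta^\infty\delta(b)\,\frac{db}{b},\qquad A_>=\int_0^\beta\big(1-\delta(b)\big)\frac{db}{b}\tag{2}
$$

are finite and positive.

## III. Spectral properties

Let $0=\omega_1<\omega_2\le\dots\le\omega_N$ be the eigenvalues of the normalized Laplacian of the ring. For $L\ge1$ define

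$$
\Phi_\sigma(L)=\min(\sigma,1)\ln L+\int_1^L\delta\big(\beta r^{1-\sigma}\big)\frac{dr}{r}.\tag{3}
$$

**Theorem 1.** *For every $\varepsilon>0$,*

$$
\lim_{N\to\infty}\ \sup_{\sigma\ge0}\ \mathbb P\Big(\max_{2\le k\le N}\big|\ln\omega_k+\Phi_\sigma(N/k)\big|>\varepsilon\ln N\Big)=0 .
$$

The proof is in Appendix D. The substitution $b=\beta r^{1-\sigma}$ gives

$$
0\le\Phi_\sigma(L)-\sigma\ln L\le\frac{A_<}{1-\sigma}\quad(\sigma<1),\qquad
0\le2\ln L-\Phi_\sigma(L)\le\frac{A_>}{\sigma-1}\quad(\sigma>1).\tag{4}
$$

At fixed $\sigma$ we therefore recover the dimensions $2/\sigma$, $2/(1+\delta(\beta))$ and $1$. Since the theorem is uniform, we may also let $\sigma$ depend on $N$.

**Corollary 1.** *Suppose $(1-\sigma_N)\ln N\to\tau\in\mathbb R$. For each fixed $k\ge2$, in probability,*

$$
-\frac{2\ln N}{\ln\omega_k}\longrightarrow d_*(\tau)=\frac{2}{1+\int_0^1\delta(\beta e^{\tau u})\,du}.\tag{5}
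$$

*The function $d_*$ is continuous and non-decreasing, and it takes every value in $(1,2)$. Its tails are*

$$
\frac2{d_*(\tau)}=1+\frac{A_<+O(e^{-\tau})}{\tau}\quad(\tau\to+\infty),\qquad
\frac2{d_*(\tau)}=2-\frac{A_>+O(e^{-|\tau|})}{|\tau|}\quad(\tau\to-\infty).
$$

*Proof.* Put $r=N^u$ in Eq. (3), and apply Theorem 1 and Proposition 1. For the tails, substitute $b=\beta e^{\tau u}$. The omitted parts of the integrals (2) are bounded using $\delta(b)\le12/b$ and $1-\delta(b)\le b$. ∎

The jump is thus spread over a window of width $1/\ln N$ in $\sigma$.

The mechanism is a multiplication rule for resistances, which holds for any slowly varying amplitude. By a *chain* we mean a random graph on $\mathbb Z$ that contains all nearest-neighbour bonds and has its other bonds independently, with a probability $p(r)$ depending only on length. Let $\mathcal C(B)$ be the class of chains with $p(r)\le B/r^2$ for all $r\ge2$.

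**Proposition 2.** *Let $\bar b:[0,1]\to(0,\infty)$ be continuous. Let $G_N\in\mathcal C(B)$ be chains such that, for every $a>0$,*

$$
r^2p_N(r)-\bar b(\ln r/\ln N)\to0\quad\text{uniformly for }N^a\le r\le N .
$$

*Put $\ln\rho_N(L)=\int_1^L\delta\big(\bar b(\ln r/\ln N)\big)\,dr/r$. For every $\varepsilon>0$ and $q\ge1$ there is $c>0$ such that, for large $N$:*

*(i) $\Lambda_q(G_N,L)\le N^\varepsilon\rho_N(L)$ for all $L\le N$;*

*(ii) $G_N$ is $(L,N^{-\varepsilon}\rho_N(L),c)$-insulating for all powers of two $L\in[N^\varepsilon,N]$.*

This is proved in Appendices A–C. The harder part is (ii), because a single long bond can bypass the resistance accumulated at all smaller scales.

## IV. Random walk

### A. Return probability

Let $P_0(t)$ be the probability that a simple random walk on a given ring, started at a uniformly chosen node, is at its starting node at time $t$. Define the diffusion length $\xi_\sigma(t)$ by $\Phi_\sigma(\xi_\sigma(t))=\ln t$.

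**Corollary 2.** *Fix $\sigma_0\in(0,1]$. Uniformly in $\sigma\ge\sigma_0$, and simultaneously for all even $t\ge2$,*

$$
P_0(t)=\frac{N^{o(1)}}{\min\{N,\xi_\sigma(t)\}}\quad\text{in probability.}
$$

*Proof.* We have $NP_0(t)=\sum_k\mu_k^t$ with $\mu_k=1-\omega_k$. The slope of $\Phi_\sigma$ as a function of $\ln L$ lies in $[\sigma_0,2]$. Put $k_\pm=N^{1\pm2\varepsilon/\sigma_0}/\xi_\sigma(t)$. Outside the event in Theorem 1, $t\omega_k\le N^{-\varepsilon}$ for $k\le k_-$, and $t\omega_k\ge N^\varepsilon$ for $k\ge\max(2,k_+)$.

All terms of the sum are non-negative, so $NP_0(t)\ge\frac12\max(1,\lfloor k_-\rfloor)$. Conversely, $\sum_k\mu_k^{t-1}\ge0$, since it is the trace of a matrix with non-negative entries. Therefore

$$
NP_0(t)\le\sum_k|\mu_k|^{t-1}\le2\sum_{\mu_k>0}\mu_k^{t-1}\le2\big(1+k_++Ne^{-N^\varepsilon/2}\big).
$$

Since $\varepsilon$ is arbitrary, the claim follows. ∎

### B. Essential singularities

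The crossover also leaves a trace in the infinite chain. For $\sigma<1$ the walk is transient [15], and its mean number of visits to the origin is $R(0,\infty)$ times the degree of the origin. For $\sigma>1$ the relevant quantity is the resistivity

$$
\varrho(\sigma)=\lim_{n\to\infty}\frac{\mathbb E R(0,n)}n=\inf_{n\ge1}\frac{\mathbb E R(0,n)}n .
$$

The limit exists because $R$ satisfies the triangle inequality.

**Theorem 2.** *(a) As $\sigma\uparrow1$,*

$$
R(0,\infty)=\exp\frac{A_<+o(1)}{1-\sigma}
$$

*in probability, and the same formula holds for $\mathbb ER(0,\infty)$.*

*(b) As $\sigma\downarrow1$,*

$$
\frac1{\varrho(\sigma)}=\exp\frac{A_>+o(1)}{\sigma-1}.
$$

The proof is in Appendix E. For comparison, the annealed model of Ref. [1] has deterministic conductances $r^{-1-\sigma}$. Its resistance to infinity is of order $\int_0^\pi k^{-\sigma}dk$, which diverges only as $1/(1-\sigma)$. For $\sigma<1$, disorder therefore leaves the spectral dimension unchanged but turns a simple pole into an essential singularity.

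## V. Consequences for universality

### A. Previous results

At fixed $\sigma$, the heat kernel bounds of Refs. [2–4,7] have smaller errors than ours. Fluctuations at $\sigma=1$ were recently studied in Ref. [8], and resistance exponents for a wide class of exactly self-similar graphs were constructed in Ref. [9]. The new content here is the uniformity in $\sigma$, the crossover (5), Proposition 2 and Theorem 2.

In the physics literature, Kozma, Hastings and Korniss [10] treated diffusion on related networks by a non-rigorous renormalization group. They predicted a continuously varying exponent in the marginal case. Juhász [11] computed such exponents for special marginal networks. For the two-dimensional model, Ref. [12] attributed deviations from the annealed dimension to finite-size corrections.

Several of our tools have precedents. The block renormalization is that of Ding and Sly [13]. Bäumler [14] proved continuity of the graph-distance exponent, using models with different amplitudes for short and long bonds. Sub- and supermultiplicativity of resistances in $H_b$, at fixed $b$, are due to Ref. [6], and Lemma 1 below adapts their flow construction. Lemma 4 is a different argument for the opposite inequality, which needs no self-similarity and is uniform over $\mathcal C(B)$. It rests on extremal length [16], a tool also used in Ref. [9]. In Appendix D, the comparison with an Erdős–Rényi graph follows Refs. [3,5], and disjoint test functions are used as in Ref. [2].

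### B. The anomalous dimension

In Ref. [1], $d_s$ is estimated from the slope of $\ln\omega_k$ against $\ln N$. Take this slope between the sizes $N^u$ and $N$, with $0<u<1$ and $k\geq2$ fixed. By Theorem 1, uniformly in $\sigma\ge\sigma_0$, the estimate is

$$
d_s^{\rm fit}=\frac2{\min(\sigma,1)+\bar\delta}+o(1).
$$

Here $\bar\delta$ is the average of $\delta(\beta r^{1-\sigma})$ with respect to $\ln r$ over the fitted range. For $\sigma\le1$ the anomalous dimension of Ref. [1] is consequently

$$
\eta^{\rm fit}=\frac{2\bar\delta}{\sigma+\bar\delta}+o(1).\tag{6}
$$

It tends to zero at each fixed $\sigma<1$, but it stays positive throughout the crossover window. It also depends on the amplitude, since doubling $\beta$ doubles the argument of $\delta$. The backbone thickness $r_0$ and all other features of $g$ drop out.

This suggests why the simulated curve is smooth. At $\sigma=0.9$ and $N=2^{13}$, the running amplitude grows only by a factor $N^{0.1}\approx2.5$ across the whole system. Such a ring is close to marginal at every scale. Our theorems are asymptotic, so this last comparison is only qualitative.

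## VI. Conclusions

To exponent accuracy, one function $\delta$ determines the spectrum and the return probability of the LRRR across its transition. Finite rings realize every spectral dimension between $1$ and $2$, and the parameter that selects it is $(1-\sigma)\ln N$. A simulation aiming at such a dimension should hold this combination fixed, or work at $\sigma=1$ and vary $\beta$.

We have not computed $\delta$ explicitly, and our proof gives no rate for the $o(1)$ terms. It would be interesting to know whether the factor $N^{o(1)}$ in Theorem 1 is of order one inside the window.

## Appendix A: Coarse graining and upper bounds on resistance

Throughout the appendices,

$$
D=\lceil\ln^2N\rceil,\qquad\Theta=\exp\big((\ln N)^{3/4}\big).
$$

Both are $N^{o(1)}$. Adding bonds lowers resistances and raises energies. A sum of independent Bernoulli variables with mean $\mu<D$ exceeds $D$ with probability at most $(e\mu/D)^D$. For $\mu=O(\ln N)$ this is smaller than any power of $1/N$.

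We also use Finner's inequality [17]. If $X_i\ge0$ are functions of independent variables, and each variable enters at most two of them, then

$$
\mathbb E\prod_iX_i\le\prod_i(\mathbb EX_i^2)^{1/2}.\tag{A1}
$$

For a chain $G$, let $G/m$ be the chain whose nodes are the blocks $[im,(i+1)m)$. Two blocks are adjacent when some bond of $G$ joins them. A union bound shows that $G\in\mathcal C(B)$ implies $G/m\in\mathcal C(4B)$.

For $r\ge2$ define the *local amplitude* $b(r)$ by $1-p(r)=e^{-b(r)w(r)}$, where

$$
w(r)=-\ln(1-r^{-2})=\int_0^1\!\!\int_r^{r+1}\frac{dv\,du}{(v-u)^2}.
$$

The measure in this integral is scale invariant. Hence the local amplitude of $G/m$ at $r$ is a weighted average of $b(s)$ over $(r-1)m<s<(r+1)m$. In particular $H_b/m$ has the law of $H_b$. If $G\in\mathcal C(B)$ and $m^2\ge2B$, then $b(s)\le2B$ for $s>m$, so $G/m$ can be coupled as a subgraph of $H_{2B}$.

**Lemma 1.** *For $G\in\mathcal C(B)$, $m\ge1$ and $2\le n\le N$,*

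$$
\Lambda_q(G,mn)\le C(B,q)\,D\,\Lambda_q(G,m)\,\Lambda_q(G/m,n).
$$

*Proof.* Take $x,y\in[0,mn)$ in different blocks, the other case being immediate. Condition on all bonds between different blocks. Let $\theta$ be the unit current between the blocks of $x$ and $y$ in $G/m$ restricted to $[0,n)$. Let $R'$ be its energy and $D'$ the maximal degree of this restricted graph.

Send each $\theta_e$ through one bond of $G$ representing $e$, chosen by a fixed rule. Inside block $i$ it remains to transport a mass $t_i\le\sum_{e\ni i}|\theta_e|$ from entry nodes to exit nodes, counting $x$ as an entry and $y$ as an exit. Do this with a mixture of unit currents inside the block.

By convexity, the energy spent in block $i$ is at most $t_i^2$ times an average of internal resistances. The weights of this average are fixed by the conditioning, so its conditional $L^q$ norm is at most $\Lambda_q(G,m)$. Moreover $\sum_it_i^2\le2D'R'$. Thomson's principle and Minkowski's inequality give

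$$
\|R_{[0,mn)}(x,y)\|_q\le3\Lambda_q(G,m)\,\|D'R'\|_q .
$$

Finally, $\|D'R'\|_q\le D\Lambda_q(G/m,n)+N^2\,\mathbb P(D'>D)^{1/q}$, and the last term is bounded in $N$. ∎

The next estimate has no logarithmic loss and is useful at large amplitude. Let $\theta_x$ be the minimal-energy flow inside $[0,2^j)$ from $x$ to the uniform distribution. Put $\Psi_j=\max_x\mathbb E\|\theta_x\|^2$. Convexity and the identity $R_{[0,2^j)}(x,y)=\|\theta_x-\theta_y\|^2$ give

$$
\Psi_j\le\Lambda_1(G,2^j)\le1+4\Psi_j.\tag{A2}
$$

**Lemma 2.** *If $p$ is non-increasing and $\kappa_j=4^jp(2^{j+1})>0$, then*

$$
1+\Psi_{j+1}\le(1+2/\kappa_j)(1+\Psi_j).
$$

*Proof.* Let $I',I''$ be the halves of $[0,2^{j+1})$, with flows $\theta',\theta''$. By symmetry take $x\in I'$. Thin the bonds between the halves so that every pair is retained with probability exactly $p(2^{j+1})$. Their number $M$ is binomial with mean $\kappa_j$. Given $M$, they form a uniform subset of $I'\times I''$, independent of the graphs inside the halves.

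If $M\ge1$, then

$$
\theta'_x+\frac1{2M}\sum_{(u,v)\text{ retained}}\big(-\theta'_u+\mathbf 1_{u\to v}+\theta''_v\big)
$$

is a flow from $x$ to the uniform distribution on $I'\cup I''$. By linearity, $\sum_{u\in I'}\theta'_u=0$ and $\sum_{v\in I''}\theta''_v=0$. So the cross term with $\theta'_x$ has mean zero. Cross terms between distinct retained pairs have non-positive mean, because the sampling is without replacement. The mean energy given $M$ is thus at most $\Psi_j+(1+2\Psi_j)/(4M)$.

If $M=0$, use the same formula with the single nearest-neighbour bond between the halves. The triangle inequality bounds the mean energy by $\frac52\Psi_j+\frac14$.

The claim follows from $\mathbb E[M^{-1};M\ge1]\le2\,\mathbb E(M+1)^{-1}\le2/\kappa_j$ and $\mathbb P(M=0)\le e^{-\kappa_j}\le1/(2\kappa_j)$. ∎

## Appendix B: Lower bounds on resistance

Fix $B$ and $c>0$. In this appendix, constants and the meaning of "large $N$" depend only on $B$ and $c$. Put

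$$
J=\lceil(\ln N)^{1/3}\rceil,\qquad T=2^J,\qquad K=\lceil(\ln N)^{7/10}\rceil .
$$

Let $m$ be a power of two with $\Theta\le m\le N$. A *shield* at $x$ is a function $\varphi$ with $\varphi(x)=1$, with $\varphi(y)=0$ for $|y-x|\ge m/T$, and with $\mathcal E(\varphi)\le1/\rho$.

**Lemma 3.** *Let $G\in\mathcal C(B)$ be $(s,\rho,c)$-insulating for all powers of two $s\in[m/\Theta,m]$. For large $N$, a given node has a shield with probability at least $1-e^{-c'J}$.*

*Proof.* Take the node to be $0$, and set $s_k=mT^{-3k}$ for $1\le k\le J$. Since $T^{3J+1}\le\Theta$, these scales lie in $[m/\Theta,m]$ and satisfy $s_k\ge T$. The shells $S_k=\{s_k/T\le|x|\le s_kT\}$ are disjoint.

Consider the event that some function admissible for $\mathrm{Cap}(s_k)$ has energy at most $1/\rho$ on the bonds with both ends in $S_k$. These $J$ events are independent, and each has probability at least $c$.

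Any other bond on which such a function varies joins $\{|x|<s_k/T\}$ to $\{|x|\ge s_k\}$, or $\{|x|\le3s_k\}$ to $\{|x|>s_kT\}$. For each $k$ the mean number of these bonds is at most $C/T$. A shield therefore exists except with probability $(1-c)^J+CJ/T$. ∎

Call a bond *short* if its length is at most $m$, and *long* otherwise.

**Lemma 4.** *Let $G\in\mathcal C(B)$, and suppose that its subgraph of short bonds satisfies the hypothesis of Lemma 3. Let $n\le N$, with $N$ large. Outside an event of probability at most $1/N$,*

$$
\mathrm{Cap}_{G/m}(n)\le\frac1\Theta\quad\Longrightarrow\quad\mathrm{Cap}_G(mn)\le\frac\Theta\rho\,\mathrm{Cap}_{G/m}(n).
$$

*Proof.* Let $V=[-3mn,3mn)$. Shields refer to the subgraph of short bonds.

*Step 1: three likely events.* First, each block of $V$ meets at most $D$ long bonds. Their mean number is at most $2B$, so this fails with probability $o(1/N)$.

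Second, call $\varphi$ a *separator* for block $i$ if it equals $1$ on that block, vanishes outside the blocks $i-3,\dots,i+2$, and has short-bond energy at most $1/\rho$. By the hypothesis at $s=m$, a separator exists with probability at least $c$. These events are independent for $i\in8\mathbb Z$. Except with probability $o(1/N)$, any $D$ consecutive blocks of $V$ therefore include one with a separator.

Third, we exclude *leaks*. A leak is a sequence of $K$ distinct oriented long bonds $(y_k,x_k)$ of $G$, with $y_1\in V$ and $|y_{k+1}-x_k|<Dm$, such that every $k<K$ satisfies at least one of:

- (a) $|y_{k+1}-x_k|<m/T$;
- (b) $|x_k-x_j|<2m/T$ for some $j<k$;
- (c) condition (b) fails, and $x_k$ has no shield.

To count leaks, fix the nodes and assign a type to each $k<K$. The open balls of radius $m/T$ around the nodes $x_k$ of type (c) are disjoint. The existence of a shield depends only on the short bonds meeting the corresponding ball, and each bond meets at most two balls. By (A1) and Lemma 3, each index of type (c) contributes a factor $e^{-c'J/2}$. The long bonds are independent of these events and contribute $\prod_kp(|x_k-y_k|)$.

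Now sum over the nodes. There are at most $6N^2$ choices of $y_1$. The sum of $p(|x_k-y_k|)$ over $x_k$ is at most $2B/m$, and at most $(2B/m)(2K/T)$ for type (b). There are at most $2Dm$ choices of $y_{k+1}$, and at most $2m/T$ for type (a). The mean number of leaks is thus at most

$$
12BN^2\Big[4BD\Big(\frac{1+2K}T+e^{-c'J/2}\Big)\Big]^{K-1}\le CN^2e^{-c''JK}.
$$

This is $o(1/N)$, because $\frac13+\frac7{10}>1$.

Assume from now on that all three events hold. Attach to each block of $V$ one separator, if it has one. Also attach one shield for each endpoint of a long bond in that block that has a shield. Each block carries at most $D+1$ functions.

*Step 2: cutting a path.* Take a self-avoiding path from $[-mn,mn)$ to $V^c$, stopped when it first leaves $V$. Cut it successively into pieces. A piece is *complete*, and ends, as soon as it contains either $K$ long bonds or a run of short bonds visiting two blocks whose indices differ by $D$. Only the last piece can be incomplete.

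We claim that on each complete piece some function, attached to a block visited by the piece, changes by $1$ along a run of short bonds.

Suppose that the piece ends because of a run. Short bonds join equal or neighbouring blocks, so the run visits $D$ consecutive blocks of $V$. One of them has a separator. The run also visits a block at distance at least $D/2\ge4$ from that one, where the separator vanishes.

Suppose instead that the piece has $K$ long bonds. They do not form a leak, so (a), (b) and (c) all fail for some $k<K$. Then $x_k$ has a shield, which falls from $1$ to $0$ along the run from $x_k$ to $y_{k+1}$. This proves the claim.

*Step 3: the test function.* Let $f$ attain $E'=\mathrm{Cap}_{G/m}(n)\le1/\Theta$. For a block $i$ of $V$, put $v_i=\big(\sum_{e\ni i}(\nabla_ef)^2\big)^{1/2}$, where $e$ runs over bonds of $G/m$. Then $\sum_iv_i^2\le2E'$.

A *move* between blocks of $V$ either follows a long bond or shifts the index by at most $D$. Let $\mathcal N(i)$ be the set of blocks within $2K+1$ moves of $i$. This relation is symmetric, and

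$$
|\mathcal N(i)|\le Q:=(4D)^{2K+1}=\Theta^{o(1)} .
$$

Put $a_i=\sum_{j\in\mathcal N(i)}v_j$. The Cauchy–Schwarz inequality gives

$$
\sum_ia_i^2\le2Q^2E',\qquad\max_ia_i\le\sqrt{2QE'}\le\tfrac12 .
$$

If a piece visits a block $i$ of $V$, then all the blocks of $V$ that it visits lie in $\mathcal N(i)$. Project the piece to $G/m$ and erase its loops. Each remaining step out of a block $j$ changes $f$ by at most $v_j$. So $f$ changes by at most $a_i$ between the two ends of the piece.

Give each long bond the length $\ell_e=0$. Give each short bond the length $\ell_e=\max a_i|\nabla_e\varphi|$, where the maximum is over blocks $i$ and their attached functions $\varphi$. By Step 2, the length of each complete piece is at least the change of $f$ across it. The total change along the path is $1$, and the incomplete piece accounts for at most $\frac12$. Every path from $[-mn,mn)$ to $V^c$ therefore has length at least $\frac12$.

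Consequently $F=\min\{1,2\,\mathrm{dist}_\ell(\cdot,V^c)\}$ is admissible for $\mathrm{Cap}_G(mn)$, and

$$
\mathcal E(F)\le4\sum_e\ell_e^2\le\frac{4(D+1)}\rho\sum_ia_i^2\le\frac{8(D+1)Q^2}{\rho}E'\le\frac\Theta\rho E' .\qquad∎
$$

## Appendix C: The running exponent

### Proof of Proposition 1

*Bounds.* Monotonicity follows by adding bonds. In $H_b$ restricted to $[0,n)$, a given nearest-neighbour bond is spanned by no other bond with probability at least $\exp\big(-b\sum_{r=2}^nrw(r)\big)\ge cn^{-b}$. Each such bond adds $1$ to $R_{[0,n)}(0,n-1)$. By (K1), this standard cut-bond argument gives $\delta(b)\ge1-b$.

For $H_b$ we have $\kappa_j\to b/4$. Lemma 2, Eq. (A2) and (K1) then give $\delta(b)\le\log_2(1+8/b)\le12/b$.

*Upper semicontinuity.* Lemma 1 gives $\Lambda_1(H_{b'},n^2)\le C\ln^2n\,\Lambda_1(H_{b'},n)^2$, uniformly for $b'\le b+1$. Iterating along $n,n^2,n^4,\dots$ and using (K1), we obtain for large $n$

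$$
\delta(b')\le\frac{\ln\Lambda_1(H_{b'},n)+C'\ln\ln n}{\ln n}.
$$

The right-hand side is continuous in $b'$. Letting $b'\to b$ and then $n\to\infty$ gives $\limsup_{b'\to b}\delta(b')\le\delta(b)$.

*Lower semicontinuity.* Fix $0<\alpha<\delta(b)$ and put $\gamma(j)=\alpha j+j^{4/5}$. By (K2), there is $c>0$ such that $H_b$ is $(2^j,2^{\gamma(j)},3c)$-insulating for all large $j$. Choose $j_1$ large. As $b'\to b$, the bonds meeting a fixed finite set can be coupled to agree with probability tending to one. So, for $b'\le b+1$ close enough to $b$,

$$
H_{b'}\text{ is }\big(2^j,\,2^{\gamma(j)},\,c+1/j\big)\text{-insulating}\tag{C1}
$$

for $j_1/3\le j\le j_1$.

We extend (C1) to $j>j_1$ by induction. Put $i=\lfloor j/2\rfloor$, $N=2^j$, $m=2^i$ and $n=2^{j-i}$. Let $l=\lceil\log_2\Theta\rceil=O(j^{3/4})$, so that $i-l\ge j/3$. By the induction hypothesis, Lemma 4 applies with $\rho=2^{\gamma(i-l)}$. The graph $H_{b'}/m$ has the law of $H_{b'}$, and $2^{-\gamma(j-i)}\le1/\Theta$. Hence, with probability at least $c+1/(j-i)-2^{-j}\ge c+1/j$,

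$$
-\log_2\mathrm{Cap}(2^j)\ge\gamma(i-l)+\gamma(j-i)-l=\alpha j+\big(2^{1/5}+o(1)\big)j^{4/5}\ge\gamma(j).
$$

The size of $j_1$ needed here does not depend on $b'$, because Lemma 4 is uniform over $\mathcal C(B)$. This proves (C1) for all $j\ge j_1$.

Since $R(0,[-3n,3n]^c)\ge1/\mathrm{Cap}(n)$, the tightness in (K2) forces $\delta(b')\ge\alpha$. ∎

### Proof of Proposition 2

By uniform continuity, we can choose $0<h\le\varepsilon/10$ and positive constants $b_j^\pm$, for $1\le j\le1/h$, such that

$$
b_j^-<\bar b<b_j^+\ \text{ on }[jh,(j+1)h]\cap[0,1],\qquad\delta(b_j^-)-\delta(b_j^+)\le\varepsilon/4 .
$$

Let $m$ be the power of two in $(N^h/2,N^h]$, and write $G^j=G_N/m^j\in\mathcal C(4B)$. If $L<m^2$, part (i) follows from $\Lambda_q\le L$, and part (ii) makes no claim. Otherwise choose $k\ge1$ with $m^{k+1}\le L<m^{k+2}$.

For $1\le j<k$, the bonds of $G^j$ with lengths from $2$ to $m$ come from bonds of $G_N$ with lengths between $m^j$ and $2m^{j+1}\le N$. For large $N$, their local amplitudes therefore lie between $b_j^-$ and $b_j^+$. Also, for either sign,

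$$
\Big|\ln\rho_N(L)-\sum_{j=1}^{k-1}\delta(b_j^\pm)\ln m\Big|\le(3h+\varepsilon/4)\ln N.\tag{C2}
$$

Only finitely many marginal chains occur, so the constants in (K1) and (K2) can be taken common to all of them.

*(i)* Apply Lemma 1 $k-1$ times. Use $\Lambda_q(G_N,m)\le m$, and compare $G^j$ with $H_{b_j^-}$ for $j\ge1$. This gives

$$
\Lambda_q(G_N,m^k)\le m\prod_{j=1}^{k-1}CD\,m^{\delta(b_j^-)} .
$$

Any two nodes of $[0,L)$ are linked through at most $3m^2$ overlapping subintervals of length $m^k$. The triangle inequality gives $\Lambda_q(G_N,L)\le3m^2\Lambda_q(G_N,m^k)$, and (C2) yields (i).

*(ii)* Put $n=L/m^k\ge m$. The chain $G^k$ is a subgraph of $H_{2B}$. By (K2), with probability bounded away from zero,

$$
\mathrm{Cap}_{G^k}(n)\le Cn^{-\delta(2B)}\le1/\Theta .
$$

Apply Lemma 4 successively to $G^{k-1},\dots,G^1$. The short bonds of $G^j$ form a subgraph of $H_{b_j^+}$, so we may take $\rho=c(m/\Theta)^{\delta(b_j^+)}$. This exceeds $\Theta$, so the capacity stays below $1/\Theta$ at each step. After discarding an event of probability at most $k/N$, we obtain

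$$
\mathrm{Cap}_{G^1}(L/m)\le\prod_{j=1}^{k-1}C\Theta^2m^{-\delta(b_j^+)} .
$$

Extend the optimal function to $G_N$ by making it constant on blocks. At most $m^2$ bonds join two blocks, so $\mathrm{Cap}_{G_N}(L)\le m^2\,\mathrm{Cap}_{G^1}(L/m)$. Now (C2) yields (ii). ∎

## Appendix D: Low-lying spectrum

We prove Theorem 1. By passing to subsequences, it suffices to treat sequences $\sigma=\sigma_N$ with $(1-\sigma)\ln N\to\tau\in[-\infty,\infty]$. It also suffices to obtain errors $N^{O(\varepsilon)}$. The estimates below hold with probability tending to one.

All degrees are at most $D$, since their means are $O(\ln N)$ uniformly in $\sigma\ge0$. Let $\lambda_k$ be the eigenvalues of the unnormalized Laplacian. The min–max principle gives $\lambda_k/D\le\omega_k\le\lambda_k$, so we may work with $\lambda_k$. We use two further consequences of min–max.

*Lower bounds.* The ring can be coupled to contain the chain restricted to $[0,N)$. Divide this interval into $k-1$ intervals of almost equal length. Functions with mean zero on each interval form a subspace of codimension $k-1$. So $\lambda_k$ is at least the smallest Laplacian gap of these intervals, where a single node has infinite gap. As $\Phi_\sigma$ has slope at most $2$ in $\ln L$, it is enough to show

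$$
1/\mathrm{gap}(I)\le N^{O(\varepsilon)}e^{\Phi_\sigma(|I|)}\quad\text{for all intervals }I\subset[0,N).\tag{D1}
$$

The inequality $(f(x)-f(y))^2\le R_I(x,y)\,\mathcal E_I(f)$ always gives

$$
1/\mathrm{gap}(I)\le|I|\max_{x,y\in I}R_I(x,y).\tag{D2}
$$

*Upper bounds.* Suppose that $k$ nonzero functions with disjoint supports satisfy $\mathcal E(\varphi)\le a\|\varphi\|^2$. Then $\lambda_k\le2a$, because a bond meets at most two supports. For $k>N^{1-3\varepsilon}$ the trivial bound $\lambda_k\le2D$ is sufficient, so we consider only smaller $k$.

### 1. Finite $\tau$

Let $G_N$ be the chain (1) with all bonds longer than $N$ removed. Proposition 2 applies with $\bar b(u)=\beta e^{\tau u}$. By continuity of $\delta$,

$$
\Phi_\sigma(L)=\ln\big(L\rho_N(L)\big)+o(\ln N)
$$

uniformly for $L\le N$. Use part (i) with $q=5/\varepsilon$, Markov's inequality, and a union bound over at most $N^4$ triples $(I,x,y)$. This gives

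$$
\max_{x,y\in I}R_I(x,y)\le N^{2\varepsilon}\rho_N(|I|)\quad\text{for all }I\subset[0,N).\tag{D3}
$$

Together with (D2), this proves (D1).

For the upper bound, let $L$ be the largest power of two not exceeding $N^{1-\varepsilon}/k$. The ring contains $W\ge kN^\varepsilon/7$ disjoint arcs of $6L$ nodes. Call an arc *good* if it supports a function that equals $1$ on its middle $2L$ nodes and has energy at most $N^\varepsilon/\rho_N(L)$.

Unrolling the ring maps the possible bonds meeting an arc injectively, and with the same lengths, to possible bonds of $G_N$. By part (ii), each arc is good with probability at least $c$. Each bond affects at most two arcs. By (A1), the number $Z$ of good arcs satisfies $\mathbb Ee^{-Z}\le e^{-cW/3}$. Hence $\mathbb P(Z<k)\le e^{k-cW/3}$, and the sum of these probabilities over $k$ tends to zero. Therefore

$$
\lambda_k\le\frac{N^\varepsilon}{L\rho_N(L)}\le N^{4\varepsilon}e^{-\Phi_\sigma(N/k)} .
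$$

### 2. The case $\tau=-\infty$

By Eq. (4), $\Phi_\sigma(L)=2\ln L+o(\ln N)$. The nearest-neighbour bonds give $R_I\le|I|$, so (D2) proves (D1).

For fixed $t>0$, the ring is eventually a subgraph of the ring with exponent $1+t/\ln N$. Case 1 and Eq. (4) give $\lambda_k\le N^{\varepsilon+A_>/t}(k/N)^2$. Taking $t$ large proves the upper bound.

### 3. The case $\tau=+\infty$

Now $0\le\sigma<1$, and $\Phi_\sigma(L)=\sigma\ln L+o(\ln N)$. For fixed $t>0$, the chain eventually contains the one with exponent $1-t/\ln N$. For the latter, $\rho_N(N)\le N^{A_</t}$. Taking $t$ large in (D3) gives $R_I(x,y)\le N^{3\varepsilon}$ for all $I,x,y$.

Let $|I|=L$ and $m=\lceil L^\sigma N^\varepsilon\rceil$. If $L\le mN^\varepsilon$, then (D2) gives (D1). Otherwise divide $I$ into $n=\lfloor L/m\rfloor$ blocks with sizes in $[m,2m]$. Pairs of blocks are joined independently, each with probability at least

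$$
1-\exp(-cm^2L^{-1-\sigma})\ge c'N^\varepsilon/n=:p_* .
$$

The block graph therefore contains an Erdős–Rényi graph $\Gamma$ with parameters $(n,p_*)$. By the scalar and matrix Chernoff bounds [18, Sec. 5.3], $\Gamma$ has degrees at most $2np_*$ and Laplacian gap at least $np_*/2$, except with probability $2ne^{-np_*/16}$. A union bound covers all intervals $I$.

Given $f$ on $I$, let $f_i$ be its value at the first node of block $i$, and let $o_i$ be its oscillation on that block. The resistance bound gives $\sum_io_i^2\le N^{3\varepsilon}\mathcal E_I(f)$. If a bond $e$ joins blocks $i$ and $j$, then

$$
(f_i-f_j)^2\le3\big(o_i^2+o_j^2+(\nabla_ef)^2\big).
$$

Sum this over the bonds of $\Gamma$ and use its gap and degree bounds. With $\bar f$ the mean of the $f_i$, we get $\sum_i(f_i-\bar f)^2\le CN^{3\varepsilon}\mathcal E_I(f)$. Hence

$$
\sum_{x\in I}(f(x)-\bar f)^2\le4m\sum_i\big[(f_i-\bar f)^2+o_i^2\big]\le CmN^{3\varepsilon}\mathcal E_I(f),
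$$

which proves (D1).

For the upper bound, monotonicity in $k$ lets us take $k$ to be a power of two. Place tent functions of height one on $2k$ disjoint arcs of length $L=\lfloor N/2k\rfloor$. Each has squared norm at least $cL$ and mean energy at most

$$
CL\sum_{r\le N}r^{-1-\sigma}\min(1,r^2/L^2)\le C'L^{1-\sigma}\ln N .
$$

Except with probability $N^{-\varepsilon}$, the sum of their energies is at most $N^\varepsilon$ times its mean. At least $k$ of the tents have at most twice the average energy, so $\lambda_k\le CN^\varepsilon L^{-\sigma}\ln N$. A union bound over the $O(\ln N)$ values of $k$ completes the proof. ∎

## Appendix E: Proof of Theorem 2

Fix $\tau>0$ and a small $\varepsilon>0$. Let $N$ be the largest power of two not exceeding $e^{\tau/|1-\sigma|}$. We take the limits $\sigma\to1$, $\varepsilon\to0$ and $\tau\to\infty$, in this order. The constants $C$ below do not depend on $\tau$.

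### Part (a)

Let $G_N$ be the chain with all bonds longer than $N$ removed. Proposition 2 applies with $\bar b(u)=\beta e^{\tau u}$, and

$$
(1-\sigma)\ln\rho_N(N)\to\int_0^\tau\delta(\beta e^y)\,dy .
$$

This integral increases to $A_<$ as $\tau\to\infty$.

For the lower bound, let $m$ be the largest power of two not exceeding $N^{1-\varepsilon}$. By Proposition 2(ii), Lemma 3 applies to $G_N$ with $\rho=N^{-3\varepsilon}\rho_N(N)$. So the origin has a shield with probability tending to one. A removed bond meets $(-m,m)$ with probability at most $CmN^{-\sigma}\le Ce^\tau N^{-\varepsilon}\to0$. Thus, with probability tending to one,

$$
R(0,\infty)\ge N^{-3\varepsilon}\rho_N(N).
$$

For the upper bound, let $\theta_0^{(j)}$ be the flow from $0$ to the uniform distribution on $[0,2^j)$. If $f$ has finite support and $f(0)=1$, then $|\langle\theta_0^{(j)},\nabla f\rangle|\to1$. The Cauchy–Schwarz inequality gives $R(0,\infty)\le\liminf_j\|\theta_0^{(j)}\|^2$. By Fatou's lemma, $\mathbb ER(0,\infty)\le\liminf_j\Psi_j$.

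Since $\kappa_j\ge c\,2^{j(1-\sigma)}$, we have $\sum_{2^j\ge N}2/\kappa_j\le Ce^{-\tau}/(1-\sigma)$. Lemma 2, Eq. (A2) and Proposition 2(i) now give

$$
\mathbb ER(0,\infty)\le2N^\varepsilon\rho_N(N)\exp\frac{Ce^{-\tau}}{1-\sigma}.
$$

The two bounds and Markov's inequality prove both statements of part (a).

### Part (b)

For $\sigma>1$ the chain itself lies in $\mathcal C(B)$, with $B$ independent of $\sigma$. Proposition 2 applies with $\bar b(u)=\beta e^{-\tau u}$, and

$$
(\sigma-1)\ln\frac{N}{\rho_N(N)}\to\int_0^\tau\big(1-\delta(\beta e^{-y})\big)dy .
$$

This integral increases to $A_>$. Part (i) gives

$$
\varrho\le\frac{\mathbb ER(0,N-1)}{N-1}\le2N^{\varepsilon-1}\rho_N(N).
$$

For the opposite bound, call a node $z$ *good* if both of the following hold:

- the capacity at scale $N$, centred at $z$, is at most $a:=N^\varepsilon/\rho_N(N)$;
- no bond longer than $N$ joins $\{x<z\}$ to $\{x\ge z\}$.

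Both events are decreasing in the set of bonds. By part (ii) and the Harris inequality,

$$
\mathbb P(z\text{ is good})\ge c\prod_{r>N}(1-p(r))^r\ge c\exp\Big(-\frac{Ce^{-\tau}}{\sigma-1}\Big).
$$

For a good $z$, let $\psi_z$ equal the optimal function on $\{x<z\}$ and equal $1$ on $\{x\ge z\}$. Every bond between these half-lines has both ends in $[z-N,z+N)$, where $\psi_z=1$. So $\mathcal E(\psi_z)\le a$, and $\psi_z$ varies only on bonds meeting $[z-3N,z)$.

Let $F$ be the sum of $\psi_z$ over the $Z$ good nodes in $6N\mathbb Z\cap(0,n]$. Then $F(n)-F(0)=Z$. At most two summands vary on any bond, so $\mathcal E(F)\le2Za$. Therefore $R(0,n)\ge Z/(2a)$. Taking expectations and letting $n\to\infty$ gives

$$
\varrho\ge\frac c{12}\,N^{-\varepsilon-1}\rho_N(N)\exp\Big(-\frac{Ce^{-\tau}}{\sigma-1}\Big).
$$

The two bounds prove part (b). ∎
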